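# Optimal Yield and Speed of Collective Molecule Formation in a Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective decay into a lossy cavity converts $N$ atom pairs into ground-state molecules while losing a fraction $\ln N/(NC)$, where $C$ is the single-molecule cooperativity. We prove that no pump pulse lowers this loss at leading order, but that a weak seed pulse injected into the cavity does. With $n_s\propto N$ seed photons the minimal loss is $\ln(1+N/n_s)/(NC)$, and explicit pulses approach it with a half time independent of $N$. Without a seed, we determine the optimal trade-off between loss and duration, which allows transfer in a time of order $\ln N$ cavity lifetimes. All results are derived from the many-body master equation.

---

Experiments with ultracold molecules need samples in a single rovibrational state [1]. The standard route is stimulated Raman adiabatic passage (STIRAP) [2], and a cavity offers a dissipative alternative [3]. Wellnitz, Schütz, Whitlock, Schachenmayer and Pupillo showed that collective emission into the cavity reduces the lost fraction to about $\ln N/(NC)$, with a transfer time that grows linearly in $N$ [4]. The same logarithmic loss was later obtained for Markovian superradiance by Malz *et al.* [5] and by Mok *et al.* [6], who applied it to photoassociation. These works analyze specific dynamics. Bounds valid for arbitrary pulses are known for a single emitter [7,8]. It is also known that seeding shortens the superradiant delay [9,10] and that a short coherent $\pi$ pulse stimulates the emission of a whole ensemble [11]. To our knowledge, the smallest loss compatible with a given number of injected photons, or with a given duration, has not been determined.

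Here we solve both problems at leading order. We show that (i) the loss $\ln N/(NC)$ is optimal if no light is injected into the cavity; (ii) a seed of $n_s=\nu N$ photons replaces $\ln N$ by the constant $\ln(1+1/\nu)$, which is again optimal; and (iii) without a seed, a transfer of duration $T$ multiplies the minimal loss by $1+\ln N/(2\kappa T)$, with $\kappa$ the cavity half linewidth. The lower bounds hold at every $N$ and for unequal couplings. The matching protocols are asymptotic, and assume equal couplings and that every spontaneous emission destroys the molecule.

We use the model of Ref. [4], adding an input field. Each pair has an initial state $|i\rangle$, an excited state $|e\rangle$, the target state $|g\rangle$ and an absorbing loss state $|x\rangle$. With $\hat\sigma^{(j)}_{\alpha\beta}=|\alpha\rangle\langle\beta|_j$ and $\hat N_\alpha=\sum_j\hat\sigma^{(j)}_{\alpha\alpha}$, the Hamiltonian in the frame of the cavity is

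$$
\hat H=\Delta_c\hat N_e-\delta\hat N_i+i\Big[\sum_j\big(\Omega\,\hat\sigma^{(j)}_{ei}+g\,\hat a^\dagger\hat\sigma^{(j)}_{ge}\big)+\sqrt{2\kappa}\,A\,\hat a^\dagger-\text{h.c.}\Big]. \tag{1}
$$

The pump has Rabi frequency $\Omega(t)$ and two-photon detuning $\delta(t)$, and $\Delta_c$ is the cavity detuning. The seed $A(t)$ carries $n_s=\int|A|^2dt$ photons. Photons decay at rate $2\kappa$. The state $|e\rangle$ decays at rate $2\Gamma$, with branching ratios $f_i,f_g,f_x$, and $C=g^2/(\kappa\Gamma)$.

All pairs start in $|i\rangle$ and the cavity starts empty. We write $N_\alpha=\langle\hat N_\alpha\rangle$ and call $Y=N_g/N$ the yield. The mean number of spontaneous emissions is $N_{\rm sp}=2\Gamma\int N_e\,dt=N_x/f_x$.

We first bound what any protocol can do. The pump may have any strength, shape and detuning, and may address molecules individually. The couplings may differ and vary in time, provided $|g_j|\le g$. Let $\tilde C=(C+f_g)/f_x$ and $H_N=\sum_{j=1}^N1/j$. Without a seed,

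$$
1-Y\ \ge\ \frac{H_N}{N\tilde C+H_N}. \tag{2}
$$

With at most $n_s$ seed photons,

$$
1-Y\ \ge\ \frac{\ell-2/\sqrt{n_s}}{N\tilde C+\ell+1},\qquad \ell=\ln\Big(1+\frac N{n_s}\Big). \tag{3}
$$

Finally, for $f_g=0$, an unseeded protocol that has yield $Y$ at time $T$ obeys

$$
CN_{\rm sp}\ \ge\ \frac{L^2}{L+1}+\frac{L^2}{2\kappa T},\qquad L=Y\ln(N+1). \tag{4}
$$

Equation (2) shows that the logarithm in Refs. [4–6] cannot be removed by shaping the pump. It is a start-up cost: the $j$th molecule is stimulated by at most $j-1$ earlier ones, and costs $1/(jC)$ spontaneous emissions. From here on we take $f_x=1$ and equal couplings.

A seed reduces the start-up cost. To design it, we prescribe the excited-state amplitude $c_e$ and solve for the fields, as is done for single-photon sources [12]. Write $h=g\sqrt N c_e$, $\langle\hat a\rangle=\sqrt N\alpha$ and $A=\sqrt N\bar A$. The mean-field equations for the ground-state amplitude and the cavity are

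$$
\dot c_g=h\alpha,\qquad \dot\alpha=-\kappa\alpha+hc_g+\sqrt{2\kappa}\,\bar A. \tag{5}
$$

With $r(t)=\kappa^{-1}\int_0^th^2dt'$ and any $b>0$, they are solved exactly by

$$
c_g=\sqrt b\,\sinh r,\qquad \alpha=\sqrt b\,\frac h\kappa\cosh r,\qquad \sqrt{2\kappa}\,\bar A=\sqrt b\,h\,e^{-r}+\dot\alpha. \tag{6}
$$

For a target yield $Y_1<1$ at time $T$ we choose

$$
h=\sqrt{\frac{2\kappa r_f}{T}}\,\sin\frac{\pi t}T,\qquad e^{2r_f}=1+\frac{Y_1}\nu,\qquad b=4\nu\Big(1+\frac\nu{Y_1}\Big). \tag{7}
$$

Then $c_g(T)^2=Y_1$, the seed contains $N[\nu+O(1/\kappa T)]$ photons, and $2r_f/C$ molecules are lost. As in transient Raman amplification [13], the gain is set by the time-integrated excitation. The loss is thus the logarithm of the photon gain divided by $C$.

At fixed $C$ this loss is of order one molecule, so mean-field theory alone does not establish it. The Supplemental Materials control the quantum fluctuations for a far-detuned pump, followed by an unseeded stage that converts the remaining molecules. Let $N\to\infty$ with $\kappa$, $\Gamma$ and $\nu=n_s/N$ fixed, and let $NC\to\infty$, which includes any fixed $C$. The best final yield over all protocols is then

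$$
\boxed{\ \frac{N_g^\infty}{N}=1-\frac{\ln(1+N/n_s)+o(1)}{NC}\ } \tag{8}
$$

For any prescribed accuracy in the numerator, the half time of the protocol is bounded independently of $N$. Equation (8) is our main result. One seed photon per molecule lowers the loss by the unbounded factor $\ln N/\ln2$. For large $\nu$ the loss becomes $1/(Cn_s)$, which is the minimal photon cost of any Stokes pulse delivered through the cavity, including that of STIRAP.

The pulses (6) also work on bare resonance, $\Delta_c=\delta=0$, with an arbitrarily weak pump. For $N\to\infty$ at fixed $NC$, they reach every yield satisfying $Y+\ln(1+Y/\nu)/(NC)<1$. In the same limit, Eq. (2) forces the yield of every unseeded protocol to zero.

We now turn to speed without a seed. The schemes of Ref. [4] assume $\langle\hat a^\dagger\hat a\rangle\ll1$. Since $N$ photons must leave the cavity, they take $T\gg N/(2\kappa)$ at any pump strength within that assumption. Markovian superradiance [5,6] is faster, but its description fails at large $N$ for a fixed cavity [14]. A far-detuned pump makes the coupling tunable, a known feature of Raman superradiance [6,15,16]. We analyze this regime without eliminating the cavity.

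Let $NC/\ln N\to\infty$ with $\kappa T/\ln N$ fixed. Among all unseeded protocols with $Y(T)\to1$, the smallest loss is

$$
\frac{N_x}N=\frac{\ln N}{NC}\Big(1+\frac{\ln N}{2\kappa T}\Big)\,[1+o(1)]. \tag{9}
$$

Equation (4) gives the lower bound, and a constant pump attains it. The vanishing fraction left at time $T$ is converted afterwards with no further loss at this order. A duration $T=5\ln N/\kappa$ therefore costs only 10% more loss than an infinitely slow transfer.

For illustration we take the RbCs parameters of Ref. [4]: $N=10^4$, $(g,\kappa,\Gamma)/2\pi=(0.77,5.4,2.65)$ MHz, $f_g=1.3\times10^{-3}$ and $f_x\approx0.999$. They give $NC\approx414$. Equation (2) caps every unseeded protocol at 97.8%, in line with the 98% reported there. With $n_s=N$, a pulse energy of 2 fJ at 977 nm, Eq. (8) gives 99.83%. Without a seed, $5\ln N/\kappa\approx1.4\ \mu$s, compared with $N/(2\kappa)\approx150\ \mu$s. These last figures evaluate asymptotic formulas for $f_x=1$ and are not finite-$N$ guarantees.

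Both improvements have a price. The seed must stay phase coherent with the pump during the pulse, a requirement that Ref. [4] avoids. Speed requires pump power, since any nearly complete transfer needs $\Omega_{\max}^2T\gtrsim2\Gamma N/N_{\rm sp}$. For the seeded example with $\Omega_{\max}/2\pi=1$ MHz, this means $T\gtrsim0.5$ ms. The far-detuned regime, which sets in at $\Delta_c\gg NC\Gamma$ [17], needs much more power than this minimum. For weak Feshbach transitions the resonant version is therefore the practical one.

To conclude, the logarithmic loss of collective molecule formation is unavoidable with a pump alone, and a seed of order one photon per molecule removes it. The linear slowdown can be replaced by a logarithmic one if enough pump power is available. Whether the bounds can be attained with unequal couplings or general branching ratios remains open.

### References

[1] J. L. Bohn, A. M. Rey, and J. Ye, Science **357**, 1002 (2017).
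[2] N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. **89**, 015006 (2017).
[3] T. Kampschulte and J. Hecker Denschlag, arXiv:1803.10004.
[4] D. Wellnitz, S. Schütz, S. Whitlock, J. Schachenmayer, and G. Pupillo, arXiv:2002.05601.
[5] D. Malz, R. Trivedi, and J. I. Cirac, arXiv:2202.05197.
[6] W.-K. Mok, S. J. Masson, D. M. Stamper-Kurn, T. Zelevinsky, and A. Asenjo-Garcia, arXiv:2407.04129.
[7] H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, arXiv:1808.10077.
[8] W. J. Hughes, J. F. Goodwin, and P. Horak, arXiv:2403.10355.
[9] Q. H. F. Vrehen and M. F. H. Schuurmans, Phys. Rev. Lett. **42**, 224 (1979).
[10] M. A. Norcia, M. N. Winchester, J. R. K. Cline, and J. K. Thompson, arXiv:1603.05671.
[11] R. Asaoka, J. Gea-Banacloche, Y. Tokunaga, and K. Koshino, arXiv:2203.06943.
[12] G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. **12**, 063024 (2010).
[13] R. L. Carman, F. Shimizu, C. S. Wang, and N. Bloembergen, Phys. Rev. A **2**, 60 (1970).
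[14] I. González and Á. Rivas, arXiv:2601.05989.
[15] J. G. Bohnet *et al.*, Nature **484**, 78 (2012).
[16] A. González-Tudela, V. Paulisch, D. E. Chang, H. J. Kimble, and J. I. Cirac, Phys. Rev. Lett. **115**, 163603 (2015).
[17] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, arXiv:quant-ph/0612082.
[18] F. Carollo and I. Lesanovsky, arXiv:2009.13932.

---

# Supplemental Materials: Optimal Yield and Speed of Collective Molecule Formation in a Cavity

Section I proves the yield bounds (2) and (3), and Sec. II proves the bounds involving time. Section III derives the far-detuned model. Section IV treats a constant pump and proves Eq. (9). Section V bounds the error of the mean-field equations, and Sec. VI proves Eq. (8) and the resonant result. We drop hats and write $k=\hat N_g$ and $n=\hat a^\dagger\hat a$ for the two number operators.

## I. Bounds on the Yield

The pump, the detunings and the decays to $|i\rangle$ and $|x\rangle$ do not change any function $F(k,n)$. We choose $F$ so that its growth is controlled by $N_{\rm sp}$ and $n_s$.

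Fix $K>0$. For $j\ge1$ define

$$
w_j=\frac2{\sqrt{j(j+K)}},\qquad Q_j=\frac2K\Big(1-\sqrt{\frac j{j+K}}\Big),
$$

and set $Q_j=2/K$ for $j\le0$. The sequence $Q_j$ is positive and nonincreasing, and

$$
Q_j-\frac K4Q_j^2=\frac1{\max(j,0)+K},\qquad \phi_j\equiv w_j-Q_j=\frac2{j+\sqrt{j(j+K)}}\le1. \tag{S1}
$$

Define $B$ on the integers by $B(0)=0$ and $B(j)-B(j-1)=Q_j$, and let

$$
F(k,n)=\sum_{j=1}^kw_j-B(k-n).
$$

Then $F(0,0)=0$. Since $B$ is increasing, $F(k,n)\ge\Phi(k)\equiv\sum_{j=1}^k\phi_j$. Three terms contribute to $d\langle F\rangle/dt$.

*Cavity coupling.* It conserves $k-n$ and contributes $2\,\mathrm{Re}\sum_jg_j\langle w_ka^\dagger\sigma_{ge}^{(j)}\rangle$. For a purification $\psi$ of the state, the $j$th expectation value is the inner product of $\sigma_{gg}^{(j)}a\,w_k\psi$ with $\sigma_{ge}^{(j)}\psi$. Summed over $j$, the squared norms of these vectors are $\langle knw_k^2\rangle$ and $N_e$. By the Cauchy–Schwarz inequality the contribution is at most

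$$
2g\sqrt{\langle knw_k^2\rangle N_e}\ \le\ C\dot N_{\rm sp}+\frac\kappa2\langle knw_k^2\rangle, \tag{S2}
$$

where we used $C\dot N_{\rm sp}=2g^2N_e/\kappa$.

*Cavity decay and seed.* Put $Q=Q_{k-n+1}=F(k,n)-F(k,n-1)$. Decay contributes $-2\kappa\langle nQ\rangle$. The seed contributes

$$
2\sqrt{2\kappa}\,\mathrm{Re}\,A\langle Qa^\dagger\rangle\le2\sqrt{2\kappa}\,|A|\sqrt{\langle nQ^2\rangle}\le\frac4K|A|^2+\frac{\kappa K}2\langle nQ^2\rangle.
$$

*Spontaneous decay to $|g\rangle$.* It occurs at rate $f_g\dot N_{\rm sp}$ and changes $F$ by $w_{k+1}-Q_{k+1-n}\le\phi_{k+1}\le1$.

Adding the three terms gives

$$
\frac{d\langle F\rangle}{dt}\le(C+f_g)\dot N_{\rm sp}+\frac4K|A|^2+2\kappa\Big\langle n\Big[\frac{kw_k^2}4-Q+\frac K4Q^2\Big]\Big\rangle.
$$

For $n\ge1$ we have $k-n+1\le k$. Since $kw_k^2/4\le1/(k+K)$, Eq. (S1) shows that the square bracket is nonpositive. The function $\Phi$ is concave with $\Phi(0)=0$, so $\Phi(k)\ge k\Phi(N)/N$. Integrating in time and using $f_xN_{\rm sp}\le N(1-Y)$, we obtain

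$$
N\tilde C(1-Y)\ \ge\ (C+f_g)N_{\rm sp}\ \ge\ Y\Phi(N)-\frac{4n_s}K. \tag{S3}
$$

For $n_s=0$, let $K\to0$. Then $\Phi(N)\to H_N$, which gives Eq. (2).

For $n_s>0$, take $K=4n_s(1+n_s/N)$, so that $\sqrt{N(N+K)}=N+2n_s$. Extending $\phi_j$ to real $j$,

$$
\int_0^N\phi_j\,dj=2\,\mathrm{arsinh}\sqrt{\frac NK}+\frac2K\Big[\sqrt{N(N+K)}-N\Big]=\ell+\frac{4n_s}K.
$$

Moreover $\Phi(N)\ge\int_1^N\phi_j\,dj$, and $\int_0^1\phi_j\,dj\le4/\sqrt K\le2/\sqrt{n_s}$. Since $4n_s/K\le1$, the right side of Eq. (S3) is at least $Y\ell-(1-Y)-2/\sqrt{n_s}$. Solving for $1-Y$ gives Eq. (3).

## II. Bounds on the Transfer Time

Let $A=0$ and $f_g=0$. Then $m=k-n\ge0$ counts the emitted photons. Define $y=n/(k+1)<1$, and let $L'=\langle\ln(1+k)\rangle$ at time $T$.

Apply the left side of Eq. (S2) with $w_k=\ln(1+1/k)\le[k(k+1)]^{-1/2}$. This gives $d\langle\ln(1+k)\rangle/dt\le2g\sqrt{\langle y\rangle N_e}$. With $\bar y$ the time average of $\langle y\rangle$, the Cauchy–Schwarz inequality yields

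$$
L'^2\le2\kappa T\,\bar y\;CN_{\rm sp}. \tag{S4}
$$

Only cavity decay changes $m$, so

$$
\frac{d\langle H_m\rangle}{dt}=2\kappa\Big\langle\frac n{m+1}\Big\rangle=2\kappa\Big\langle\frac y{1-y}\Big\rangle.
$$

We have $H_m\le1+\ln(1+k)$. Jensen's inequality then gives $2\kappa T\,\bar y/(1-\bar y)\le L'+1$, that is, $1/\bar y\ge1+2\kappa T/(L'+1)$. Inserting this in Eq. (S4) proves Eq. (4) with $L'$ in place of $L$. The right side of Eq. (4) is increasing in $L$, and $L'\ge L$ by concavity, so Eq. (4) follows.

For the pump, the same Cauchy–Schwarz argument gives $\dot N_i\ge-2\Omega_{\max}\sqrt{N_iN_e}$. Integration yields

$$
\Omega_{\max}^2T\ge2\Gamma\big[\sqrt N-\sqrt{N_i(T)}\big]^2/N_{\rm sp},
$$

which is the power requirement quoted in the main text.

## III. Far-Detuned Pump

From now on $f_x=1$ and all couplings are equal. For a control function $0\le s(t)<1$ with $s(0)=0$, choose

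$$
i\Omega=-\frac{\Delta_cs}{\sqrt{1-s^2}},\qquad \delta=-\frac{\Delta_cs^2}{1-s^2}.
$$

The single-molecule Hamiltonian becomes $\Delta_c(1-s^2)^{-1}|\tilde e\rangle\langle\tilde e|$, where

$$
|\tilde e\rangle=\sqrt{1-s^2}\,|e\rangle-s|i\rangle,\qquad |\tilde i\rangle=\sqrt{1-s^2}\,|i\rangle+s|e\rangle.
$$

Pass to this moving basis, and then to the interaction picture. Every term of the master equation that mixes $|\tilde e\rangle$ coherently with another level oscillates at a frequency of at least $\Delta_c$. At fixed $N$, for smooth $s$ and on a finite time interval, integration by parts shows that these terms contribute $O(1/\Delta_c)$. The remaining terms never populate $|\tilde e\rangle$.

As $\Delta_c\to\infty$, we therefore obtain two-level molecules $\{|\tilde i\rangle,|g\rangle\}$ with cavity coupling $\chi$ and loss rate $2\gamma$ from $|\tilde i\rangle$:

$$
\chi=gs,\qquad \gamma=\Gamma s^2=\frac{\chi^2}{\kappa C}. \tag{S5}
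$$

Lost molecules decouple, and the survivors remain in a symmetric state. They are described exactly by two bosonic modes $b_i$ and $b_g$. With $S=b_g^\dagger b_i$ and $p=b_i^\dagger b_i$, the coupling is $i\chi(a^\dagger S-aS^\dagger)$. The jump operators are $\sqrt{2\kappa}\,a$ and $\sqrt{2\gamma}\,b_i$.

For each $N$, any protocol of this model is reproduced to arbitrary accuracy by Eq. (1). It suffices to smooth the steps of $s$, stop at a sufficiently late time, and then take $\Delta_c$ large. All protocols below have $s^2=O(1/NC)$, so the condition $s<1$ holds for large $NC$.

## IV. Constant Pump without a Seed

Let $A=0$, let $\chi$ be constant, and put $u=N\chi^2/\kappa^2$, so that $\gamma/\kappa=u/(NC)$. The cavity starts empty. We allow any symmetric initial molecular state, as Sec. VI requires. Then $n\le k$ and $p+k\le N$ at all times.

Define $Z=a^\dagger k^{-1}S$, where $k^{-1}$ acts after $S$. On states with $n\le k$,

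$$
[Z,a^\dagger S]=-Z^2,\qquad [aS^\dagger,Z]=(n+1)p-n(p+1)=p-n.
$$

This gives two exact equations:

$$
\frac{d\langle H_k\rangle}{dt}=2\chi\,\mathrm{Re}\langle Z\rangle,\qquad \frac{d\langle Z\rangle}{dt}=-(\kappa+\gamma)\langle Z\rangle+\chi\langle p-n-Z^2\rangle. \tag{S6}
$$

Write $\{X\}=(2\kappa/N)\int_0^\infty\langle X\rangle\,dt$ and $P=\{p\}$. By Eq. (S5), the number of molecules lost in this stage obeys $CN_x=uP$. Let $D$ be the total increase of $\langle H_k\rangle$.

The mean $\langle p+n\rangle$ decreases at rate $2\gamma\langle p\rangle+2\kappa\langle n\rangle$, so it tends to zero. Hence $\langle Z\rangle$ vanishes both initially and at infinity, and integrating Eq. (S6) gives

$$
uP=(1+\gamma/\kappa)D+u\{n\}+u\,\mathrm{Re}\{Z^2\}. \tag{S7}
$$

Each emitted photon raises $m=k-n$ by one, and $k\ge m+1$ whenever $n\ge1$. Summing $1$, $1/j$ and $1/[j(j+1)]$ over the values $j$ that $m$ reaches gives

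$$
\{n\}\le1,\qquad \{n\}\le\Big\{\frac{Nn}k\Big\}\le\Big\{\frac{Ny}{1-y}\Big\}=D,\qquad \Big\{\frac{Nn}{k(k+1)}\Big\}\le1, \tag{S8}
$$

where ratios with $n=0$ are read as zero. We also have

$$
Z^\dagger Z=\frac{(n+1)p}{k+1}\le p,\qquad ZZ^\dagger=\frac{n(p+1)}k\le\frac{Nn}k.
$$

*A bound for all $N$.* The last two relations give $|\{Z^2\}|\le\sqrt{PD}\le(P+D)/2$. Equation (S7) then implies

$$
CN_x\le(2+2\gamma/\kappa+3u)\,D. \tag{S9}
$$

*The sharp constant.* Now start with all molecules in $|i\rangle$, so that $D\le H_N$. Put $I=\{py\}$. In the number basis, $Z^2$ connects a lower state to an upper state with $k$ larger by two. Its matrix element is $\sqrt{Z^\dagger Z}$ on the lower state times $\sqrt{ZZ^\dagger}$ on the upper state.

Split the first factor as $\sqrt{Z^\dagger Z}\le\sqrt{py}+\sqrt{p/(k+1)}$. In the second part, move $1/(k+1)$ to the upper state, where $k\ge2$ and

$$
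\frac{ZZ^\dagger}{k-1}\le\frac{3Nn}{k(k+1)}.
$$

In addition, $ZZ^\dagger\le py+n+Nn/[k(k+1)]$, so $\{ZZ^\dagger\}\le I+2$. The Cauchy–Schwarz inequality and Eq. (S8) give

$$
|\{Z^2\}|\le\sqrt{I(I+2)}+\sqrt{3P}\le I+1+\sqrt{3P}.
$$

Two more applications of the same inequality give

$$
I^2\le\Big\{\frac{py}{1-y}\Big\}\,\{py(1-y)\}\le H_N\Big(I-\frac{I^2}P\Big),
$$

so that $I\le PH_N/(P+H_N)$. Substituting in Eq. (S7),

$$
\frac{uP^2}{P+H_N}\le(1+\gamma/\kappa)H_N+u\big(2+\sqrt{3P}\big). \tag{S10}
$$

Fix $\lambda>0$ and set $u=\lambda(\lambda+\kappa)/\kappa^2$. Let $N\to\infty$ with $NC/\ln N\to\infty$. By Eq. (S9), $P=O(H_N)$. Hence $z=\limsup P/H_N$ satisfies $uz^2\le1+z$, which means $z\le\kappa/\lambda$. With $T_0=\ln N/(2\lambda)$, we obtain

$$
CN_x^\infty\le\Big(1+\frac\lambda\kappa\Big)\ln N\,[1+o(1)],\qquad \int_0^\infty\langle p\rangle\,dt\le NT_0\,[1+o(1)]. \tag{S11}
$$

*The duration.* Since $S^\dagger S=p(k+1)$,

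$$
\frac{d\langle k\rangle}{dt}\le2\chi\sqrt{N\langle n\rangle\langle k+1\rangle}\le\lambda\langle k+1\rangle+(\lambda+\kappa)\langle n\rangle.
$$

Together with $d\langle n\rangle/dt=d\langle k\rangle/dt-2\kappa\langle n\rangle$, this gives $\langle k+n+1\rangle\le e^{2\lambda t}$. Also $N_x^\infty=o(N)$. For any $\eta>0$ we thus have $\langle p\rangle=N[1-o(1)]$ uniformly up to time $(1-\eta)T_0$. Equation (S11) and $\{n\}\le1$ then imply

$$
\int_{(1-\eta)T_0}^\infty\langle p+n\rangle\,dt\le[\eta+o(1)]\,NT_0.
$$

The integrand is nonincreasing. At time $(1+\epsilon)T_0$, therefore, $\langle p\rangle/N\le[\eta+o(1)]/\epsilon$. As $\eta$ is arbitrary, the yield at that time tends to one.

Choosing $\lambda=(1+\epsilon)\ln N/(2T)$ and letting $\epsilon\to0$ in Eq. (S11) matches the lower bound (4). This proves Eq. (9).

## V. Accuracy of the Mean-Field Equations

We use a standard Gronwall argument [18], which we repeat in the form needed here. Consider identical molecules with bounded single-molecule rates and the coupling $iG(t)N^{-1/2}\sum_j(a^\dagger\sigma^{(j)}-\text{h.c.})$. Assume that $G$ and $\bar A$ are bounded on $[0,T]$, uniformly in $N$. The initial state is a product state with an empty cavity.

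For a single-molecule operator $O$, let $M_O=N^{-1}\sum_jO^{(j)}$, and let $\delta_O$ be $M_O$ minus its mean-field value. Put $\delta_a=a/\sqrt N-\alpha$. Summing over a Hermitian operator basis, define

$$
\mathcal E=\langle\delta_a^\dagger\delta_a\rangle+\sum_O\langle\delta_O^2\rangle,\qquad \mathcal E(0)=O(1/N).
$$

In the Heisenberg picture, $\dot\delta_a=-\kappa\delta_a+G\delta_\sigma$. The derivative $\dot\delta_O$ consists of terms linear in the molecular deviations, together with $G\,\delta_a^\dagger M_{[O,\sigma]}+\text{h.c.}$

The operators $M_O$ are bounded, and their commutators are $O(1/N)$. After reordering, each cubic term in $\dot{\mathcal E}$ has the form $\langle\delta_a^\dagger M_{O'}\delta_O\rangle$ or its conjugate, and is bounded by a constant times $\mathcal E$. Reordering costs at most a constant times $\mathcal E+1/N$. The local dissipators add $O(1/N)$ to the derivative of each square.

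Hence $\dot{\mathcal E}\le c\,(\mathcal E+1/N)$ with $c$ independent of $N$, and

$$
\sup_{t\le T}\mathcal E(t)=O(1/N). \tag{S12}
$$

## VI. Seeded Transfer

*Photon number.* Equation (7) gives $r(T)=r_f$ and $b\sinh^2r_f=Y_1$. The first term of the seed in Eq. (6) carries

$$
\frac b{2\kappa}\int_0^Th^2e^{-2r}dt=\frac b4\big(1-e^{-2r_f}\big)=\nu
$$

photons per molecule. For the second term, $\int\dot\alpha^2dt/(2\kappa)=O[(\kappa T)^{-2}]$. The triangle inequality gives $\sqrt{n_s/N}\le\sqrt\nu+O(1/\kappa T)$. Designing the pulse for a slightly smaller $\nu$ therefore meets the photon budget with a duration $T$ independent of $N$.

*Seeded stage.* In the model of Sec. III, choose

$$
\sqrt N\chi=G(t)=\frac h{c_i},\qquad c_i=\sqrt{1-c_g^2}\ge\sqrt{1-Y_1}.
$$

For $\gamma=0$ the mean-field equations are Eq. (5) and $\dot c_i=-G\alpha c_g$, and Eq. (6) solves them. The actual loss rate is $\gamma=G^2/(\kappa NC)$, which tends to zero. The mean-field solution thus converges to Eq. (6) on $[0,T]$.

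The rate $G$ does not depend on $N$ or $C$, so Eq. (S12) applies uniformly. It gives $\langle p\rangle/N\to c_i^2$, and hence

$$
CN_x(T)=\frac2\kappa\int_0^TG^2\,\frac{\langle p\rangle}N\,dt\ \longrightarrow\ \frac2\kappa\int_0^Th^2dt=\ln\Big(1+\frac{Y_1}\nu\Big). \tag{S13}
$$

Because the loss rate is an explicit multiple of $\langle p\rangle$, this relative accuracy suffices even when $N_x$ is of order one. For any fixed $Y_2<Y_1$, Eq. (S12) and Chebyshev's inequality also give $\Pr(k<Y_2N)=O(1/N)$ at time $T$. In particular, the half time is less than $T$ if $Y_1>1/2$.

*Final stage.* Turn off both fields and wait for the cavity to empty. This changes neither $N_x$ nor the distribution of $k$. A sufficiently long pause makes the effect of residual photons arbitrarily small.

Then apply a constant pump with $u=1$. For $NC\ge2$, Eq. (S9) bounds the additional loss by $6D/C$. Using the distribution of $k$ at time $T$,

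$$
D\le\langle H_N-H_k\rangle\le\ln\frac1{Y_2}+H_N\Pr(k<Y_2N)=\ln\frac1{Y_2}+o(1).
$$

At the end every molecule is in $|g\rangle$ or $|x\rangle$. Therefore

$$
\limsup_{N\to\infty}\,NC\Big(1-\frac{N_g^\infty}N\Big)\le\ln\Big(1+\frac{Y_1}\nu\Big)+6\ln\frac1{Y_2}.
$$

Letting $Y_2$ and $Y_1$ approach one gives $\ln(1+1/\nu)$. Equation (3) gives the same value as a lower bound. This proves Eq. (8).

*Bare resonance.* For $\Delta_c=\delta=0$, the mean-field equations are Eq. (5) together with

$$
\dot c_i=-\Omega c_e,\qquad \dot c_e=-\Gamma c_e+\Omega c_i-g\sqrt N\,\alpha c_g.
$$

Take $c_e=h/(g\sqrt N)$, with $c_g$, $\alpha$ and $\bar A$ from Eq. (6). Both equations hold if

$$
c_i^2=1-c_g^2-c_e^2-\frac{2r}{NC},\qquad \Omega=\frac{\dot c_e+\Gamma c_e+g\sqrt N\,\alpha c_g}{c_i}. \tag{S14}
$$

Since $c_e^2=O(1/T)$, the amplitude $c_i$ stays positive for large $T$ whenever $Y_1+\ln(1+Y_1/\nu)/(NC)<1$. The pump is then $O(T^{-1/2})$. At fixed $NC$ the rate $G=g\sqrt N$ is fixed, so Eq. (S12) applies directly to Eq. (1). The yield at time $T$ converges to $Y_1$, as claimed in the main text.
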